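\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\fkp}{\mathfrak p}
\newcommand{\fkq}{\mathfrak q}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmK}{\mathrm K}
\newcommand{\rmQ}{\mathrm Q}
\newcommand{\calB}{\mathcal B}
\newcommand{\calG}{\mathcal G}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
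\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\mac}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\title[Sally modules of canonical ideals of arbitrary rank]{Sally modules of arbitrary rank and the Hilbert functions of canonical ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a canonical ideal of a one-dimensional Cohen-Macaulay local ring and $Q$ a principal reduction of $I$. All the sequences $\{\ell(I^n/QI^{n-1})\}_{n\ge1}$ which can occur are determined, and each of them is realized by a numerical semigroup ring. This classifies the Hilbert functions of the Sally modules of canonical ideals in every rank. It also yields the optimal bound for the colength of the canonical trace in terms of the canonical degree. The characterization of rank two due to Chau, Goto, Kumashiro, and Matsuoka is extended to arbitrary dimension.
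\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

The goal of this paper is to find out how the powers of a canonical ideal can grow in a Cohen-Macaulay local ring of dimension one. The question comes from the theory of almost Gorenstein rings, which was begun by V. Barucci and R. Fr\"oberg \cite{BF} and recast in terms of Hilbert coefficients by S. Goto, N. Matsuoka, and T. T. Phuong \cite{GMP}. In \cite{CGKM}, T. D. M. Chau, S. Goto, S. Kumashiro, and N. Matsuoka proposed the rank of the Sally module of a canonical ideal as a measure of the distance from the Gorenstein property, and they settled the case of rank two. N. Endo \cite{E} later treated arbitrary rank and dimension, under the hypothesis that the reduction number is at most two. For the reduction number of canonical ideals we refer to \cite{GGHV, K}, and for the traces of their powers to \cite{HM}.

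Some notation is needed to state the results. Let $(R,\m)$ be a one-dimensional Cohen-Macaulay local ring with a canonical ideal $I$, and let $Q=(a)$ be a reduction of $I$. We put $K=a^{-1}I$ and
$$g_n(R)=\ell_R(I^n/QI^{n-1})=\ell_R(K^n/K^{n-1})\qquad(n\ge1).$$
These numbers depend only on $R$, and almost all of them vanish. The first one is the canonical degree of \cite{GGHV}, and it is zero exactly when $R$ is Gorenstein. Since
$$\ell_R(R/I^{n})=n\,\rme_0(I)-\big[g_1(R)+\cdots+g_n(R)\big]\qquad(n\ge1),$$
they are the part of the Hilbert function of $I$ which is intrinsic to $R$.

Let $\calT=R[Qt]$ be the Rees algebra of $Q$ and $\calB=\calT/\m\calT$. The Sally module of W. V. Vasconcelos \cite{V} is the graded $\calT$-module $\calS_Q(I)=\bigoplus_{n\ge1}I^{n+1}/Q^nI$, and its rank is its length after localization at $\m\calT$. One has
$$\rank\calS_Q(I)=\rme_1(I)-\rme_0(I)+\ell_R(R/I)=\sum_{n\ge2}g_n(R).$$
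Rank one characterizes the non-Gorenstein almost Gorenstein rings (\cite[Theorem 3.16]{GMP}). The rings of rank two are called $2$-AGL, and the core of the main theorem of \cite{CGKM} reads as follows.

\begin{thm}[{\cite[Theorem 1.4]{CGKM}}]\label{old}
The module $\calS_Q(I)$ has rank two if and only if $g_2(R)=2$ and $g_3(R)=0$, and also if and only if there is an exact sequence $0\to\calB(-1)\to\calS_Q(I)\to\calB(-1)\to0$ of graded $\calT$-modules. Such a sequence never splits.
\end{thm}

Thus Theorem \ref{old} excludes the values $(g_2,g_3)=(1,1)$. We shall decide, for every sequence, whether it is excluded or not. Given integers $h,n\ge1$, write $h=\binom{k_n}{n}+\cdots+\binom{k_j}{j}$ with $k_n>\cdots>k_j\ge j\ge1$ and set, as usual, $h\mac n=\binom{k_n+1}{n+1}+\cdots+\binom{k_j+1}{j+1}$. We also set $0\mac n=0$, and we define
$$\sigma(1)=1,\qquad \sigma(2m)=\binom{m+1}{2}+1,\qquad\sigma(2m+1)=\binom{m+1}{2}+2\qquad(m\ge1).$$

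\begin{definition}\label{adm}
Let $g=\{g_n\}_{n\ge1}$ be a sequence of non-negative integers, almost all zero, with $g_1>0$. Put $m=\lfloor g_1/2\rfloor$. We call $g$ \emph{admissible} if
\begin{enumerate}[(a)]
\item $1\le g_2\le\sigma(g_1)$,
\item $g_3\le(g_2-1)\mac2$, and $g_{n+1}\le g_n\mac n$ for all $n\ge3$, and
\item $g_n\le\binom{m+n-1}{n}$ for every $n\ge3$ such that $g_{2n-2}=0$.
\end{enumerate}
\end{definition}

Our main result is the following.

\begin{thm}\label{main}
Let $g=\{g_n\}_{n\ge1}$ be a sequence of non-negative integers, almost all zero, with $g_1>0$, and let $k$ be a field. Then the three conditions below are equivalent.
\begin{enumerate}[{\rm (1)}]
\item There is a one-dimensional Cohen-Macaulay local ring $R$ with a canonical ideal $I$ as above such that $g_n(R)=g_n$ for all $n\ge1$.
\item There is a numerical semigroup $H$ such that $g_n(k[[H]])=g_n$ for all $n\ge1$.
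\item The sequence $g$ is admissible.
\end{enumerate}
Suppose that they hold, and put $s=\sum_{n\ge2}g_n$. Then for every integer $e\ge g_1+2s$ one can choose $R$ and $I$ in $(1)$ so that $\rme_0(I)=e$. If $g_3=0$, no other value of $\rme_0(I)$ occurs.
\end{thm}

The existence of $Q$ is no restriction, since the extension $R\to R[X]_{\m R[X]}$ provides a principal reduction without changing the Hilbert function. Theorem \ref{main} therefore lists all Hilbert functions of canonical ideals of reduction number two. In general it lists them up to the value of $\rme_0(I)$, which is not an invariant of $R$. We do not determine which values $\rme_0(I)<g_1+2s$ occur when $g_3>0$; see Remark \ref{open}.

Forgetting $g_1$, we obtain the counterpart of Theorem \ref{old} in arbitrary rank.

\begin{corollary}\label{sally}
If $R$ is not Gorenstein, then $\calS_Q(I)$ is indecomposable and has a finite filtration whose factors are shifts $\calB(-n)$ with $n\ge1$. A non-zero sequence $\{s_n\}_{n\ge1}$ of non-negative integers, almost all zero, gives the multiplicities of the factors $\calB(-n)$ for some $R$ if and only if
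$$s_1\ge1,\qquad s_2\le(s_1-1)\mac2,\qquad\text{and}\qquad s_{n+1}\le s_n\mac{n+1}\ \text{ for all }n\ge2.$$
\end{corollary}

Another consequence is that the colength of the trace of the canonical module is at most $\sigma(g_1(R))$, and that this bound is attained for every value of $g_1(R)$ (Corollary \ref{trace}). An extremal example answers a question of J. Herzog and S. Kumashiro \cite{HKu} on rings of type four.

The authors of \cite{CGKM} expected their theory to have a version in higher dimension, and Endo \cite{E} supplied one by means of extended canonical ideals $J$. The equality $J^3=QJ^2$ is part of his definition of Goto rings. We prove that in rank two it is automatic, so that Theorem \ref{old} holds in every dimension (Theorem \ref{higher}).

The paper proceeds as follows. Section \ref{sec2} collects what we need on duality and on Macaulay's theorem. In Section \ref{sec3} we show that $\{g_n(R)\}$ is admissible. The three conditions have different sources: (b) comes from Macaulay's theorem, while (a) and (c) come from a symmetric bilinear form on $K/R$. Section \ref{sec4} constructs the numerical semigroups, and Section \ref{sec5} adjusts $\rme_0(I)$ and finishes the proof of Theorem \ref{main}. The consequences in dimension one are drawn in Section \ref{sec6}, and Section \ref{sec7} deals with higher dimension.

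\section{Preliminaries}\label{sec2}

The following notation is in force in Sections \ref{sec2}, \ref{sec3}, and \ref{sec6}.

\begin{setting}\label{set}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension one, $I\ne R$ an ideal isomorphic to the canonical module $\rmK_R$, and $Q=(a)$ a reduction of $I$. Then $K=a^{-1}I$ lies between $R$ and its integral closure $\overline R$ in the total ring of fractions $\rmQ(R)$. Put $S=R[K]$, so that $S=K^n$ for $n\gg0$. We write
$$\fkc=R:S,\qquad\fka_n=R:K^n\ \ (n\ge0),\qquad g_n=g_n(R)\ \ (n\ge1),\qquad s=\sum_{n\ge2}g_n=\ell_R(S/K),$$
where colons are taken in $\rmQ(R)$ and $K^0=R$.
\end{setting}

A fractional ideal is a finitely generated submodule of $\rmQ(R)$ containing a non-zerodivisor. For fractional ideals $Y\subseteq X$, canonical duality \cite{HK} gives
$$K:K=R,\qquad K:(K:X)=X,\qquad\ell_R(X/Y)=\ell_R\big((K:Y)/(K:X)\big).$$
The next lemma is essentially contained in \cite[Section 2]{CGKM}.

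\begin{lemma}\label{basic}
In Setting $\ref{set}$ we have the following.
\begin{enumerate}[{\rm (1)}]
\item The numbers $g_n$ do not depend on the choice of $I$ and $Q$.
\item $\fka_n=K:K^{n+1}$ and $K^{n+1}=K:\fka_n$ for $n\ge0$. Moreover, $\ell_R(R/\fka_1)=g_2$ and $\ell_R(R/\fkc)=s$.
\item If $g_1>0$, then $g_2>0$, $K:\m\subseteq K^2$, and $K(K:\m)\subseteq K^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Another choice replaces $K$ with $K'=uK$ for a unit $u$ of $\rmQ(R)$. Since $u^{-1}\in K\subseteq S$ and $u\in K'\subseteq\overline R$, the element $u$ is a unit of $S$. Hence $K'\subseteq S$ and $\ell_R(S/K'^n)=\ell_R(S/K^n)$ for all $n\ge0$.

(2) We have $R:K^n=(K:K):K^n=K:K^{n+1}$, and in particular $\fkc=K:S$. The rest follows by duality.

(3) As $K\ne R$, we have $\fka_1\subseteq\m$. So $g_2>0$ and $K:\m\subseteq K:\fka_1=K^2$. The ideal $\fka_1K$ of $R$ is proper, because $\fka_1KS\subseteq\m S\ne S$. Therefore $\fka_1K(K:\m)\subseteq K$, which means $K(K:\m)\subseteq K:\fka_1=K^2$.
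\end{proof}

We use Macaulay's theorem in the following form; see \cite[Section 4.2]{BH}.

\begin{thm}[Macaulay]\label{macaulay}
A sequence $\{d_n\}_{n\ge0}$ of non-negative integers with $d_0=1$ is the Hilbert function of a standard graded algebra over a field $k$ if and only if $d_{n+1}\le d_n\mac n$ for all $n\ge1$. In that case it is the Hilbert function of $k[X_1,\ldots,X_{d_1}]$ modulo a lexsegment ideal.
\end{thm}

The map $h\mapsto h\mac n$ is increasing, and for $m\ge1$ and $n\ge2$ the definition gives
\begin{equation}\label{Nn}
\binom{m+n-1}{n}\mac n=\binom{m+n}{n+1},\qquad\left[\binom{m+n-1}{n}+1\right]\mac n=\binom{m+n}{n+1}+1.
\end{equation}

Hilbert functions of graded algebras over Artinian rings are studied in \cite{BN}. The simple case that we need has a short proof.

\begin{lemma}\label{art}
Let $G=\bigoplus_{n\ge0}G_n$ be a graded ring generated over $G_0=R$ by a module $G_1$ of finite length. Then $1,\ell_R(G_1),\ell_R(G_2),\ldots$ is the Hilbert function of a standard graded algebra over $R/\m$.
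\end{lemma}

\begin{proof}
We may assume $G_1\ne(0)$. Take ideals $R=\fkb_0\supsetneq\cdots\supsetneq\fkb_l=(0):_RG_1$ with simple successive quotients. Each $\fkb_iG/\fkb_{i+1}G$ is a cyclic $G/\m G$-module generated in degree zero, so it is isomorphic to a standard graded $R/\m$-algebra. The fiber product of these $l$ algebras over $R/\m$ is standard graded, and it has dimension $\ell_R(G_n)$ in each degree $n\ge1$.
\end{proof}

\section{Admissibility of the sequence $\{g_n(R)\}$}\label{sec3}

In this section we prove the implication $(1)\Rightarrow(3)$ of Theorem \ref{main}. We keep Setting \ref{set}, assume $g_1>0$, and put $m=\lfloor g_1/2\rfloor$. Consider the graded ring
$$G=R[Kt]/tR[Kt]=R\oplus K/R\oplus K^2/K\oplus\cdots.$$
It is generated by $G_1$ over $R$, and $\ell_R(G_n)=g_n$ for $n\ge1$.

\begin{prop}\label{condb}
We have $g_3\le(g_2-1)\mac2$, and $g_{n+1}\le g_n\mac n$ for all $n\ge3$.
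\end{prop}

\begin{proof}
By Lemma \ref{basic} (3), the submodule $(K:\m)/K$ of $G_2$ is an ideal of $G$. It has length one by duality. Apply Lemma \ref{art} and Theorem \ref{macaulay} to the quotient of $G$ by this ideal.
\end{proof}

Condition (a) compares the length of $K/R$ with the colength of its annihilator $\fka_1$. Herzog and Kumashiro \cite{HKu} made this comparison for rings of type at most three, using Gulliksen's theorem on faithful modules. Our argument rests instead on the self-duality of $K/R$.

Let $E$ be the injective hull of $R/\m$. A \emph{symmetric module} will mean an $R$-module $M$ of finite length with a symmetric bilinear map $\beta:M\times M\to E$ such that $\beta(x,M)\ne(0)$ for all $x\ne0$. Then $\beta$ identifies $M$ with $\Hom_R(M,E)$. By Matlis duality the orthogonal complement of a submodule $U$ satisfies
$$\ell_R(U^\perp)=\ell_R(M)-\ell_R(U),\qquad U^{\perp\perp}=U,$$
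and we have $(\m M)^\perp=\Soc M$.

The next result is a symmetric analogue of Schur's bound for commuting matrices. Over $\mathbb C$, the maximal dimension of a space of commuting symmetric matrices is known from Lie theory; see \cite{CMPP, FC} and the references there. We need a statement for an arbitrary local ring, which need not contain a field.

\begin{thm}\label{schur}
If $M$ is a symmetric module of length $c\ge1$, then $\ell_R(R/[(0):_RM])\le\sigma(c)$.
\end{thm}

\begin{proof}
The case $c=1$ is trivial. Put $\lambda(M)=\ell_R(\m/[(0):_\m M])$. It suffices to prove
$$\lambda(M)\le\lceil c/2\rceil+\binom{\lfloor c/2\rfloor}{2}$$
for all $c\ge0$, because the right side equals $\sigma(c)-1$ when $c\ge2$. We use induction on $c$ and may assume $\m M\ne(0)$.

Choose a simple submodule $U$ of $\m M$. Then $U\subseteq\m M\subseteq U^\perp$, and $M'=U^\perp/U$ is a symmetric module of length $c-2$. Write $M=U^\perp+Rx$ and put $\fkb=(0):_\m M'$.

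\begin{claim}\label{c1}
$\lambda(M)\le\lambda(M')+1+\ell_R(\Soc M')$.
\end{claim}

\begin{proof}[Proof of Claim $\ref{c1}$]
Suppose that $b\in\fkb$ and $bx=0$, and let $y\in U^\perp$. The element $by$ lies in $U$, so it is orthogonal to $U^\perp$. It is also orthogonal to $x$, since $\beta(by,x)=\beta(y,bx)=0$. Hence $by=0$, and thus $bM=(0)$. This shows $\fkb/[(0):_\m M]\cong\fkb x$, so that $\lambda(M)=\lambda(M')+\ell_R(\fkb x)$. Now $\fkb x\subseteq\m M\subseteq U^\perp$ and $\m\fkb x\subseteq\fkb U^\perp\subseteq U$. So the image of $\fkb x$ in $M'$ lies in $\Soc M'$, and $\ell_R(\fkb x)\le1+\ell_R(\Soc M')$.
\end{proof}

Write $\Soc M'=D\oplus(\Soc M'\cap\m M')$, and let $M''$ be the orthogonal complement of $D$ in $M'$. An element of $D\cap M''$ is orthogonal to $D$ and to $\m M'$, hence to $\Soc M'$. It therefore lies in $D\cap\m M'=(0)$. Thus $M'=D\oplus M''$, where $M''$ is a symmetric module of some length $c''\le c-2$, and $\lambda(M')=\lambda(M'')$.

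We have $\m M'=\m M''$ and $\Soc M'=D\oplus\Soc M''$. Comparing lengths, we get $\Soc M''=\Soc M'\cap\m M'\subseteq\m M''$. So $\Soc M''$ is orthogonal to itself, and its length is at most $\lfloor c''/2\rfloor$. By Claim \ref{c1} and the induction hypothesis,
\begin{align*}
\lambda(M)&\le\lceil c''/2\rceil+\binom{\lfloor c''/2\rfloor}{2}+1+(c-2-c'')+\lfloor c''/2\rfloor\\
&\le c-1+\binom{\lfloor c/2\rfloor-1}{2}=\lceil c/2\rceil+\binom{\lfloor c/2\rfloor}{2}.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{conda}
We have $1\le g_2\le\sigma(g_1)$.
\end{corollary}

\begin{proof}
The module $\rmQ(R)/K\cong\mathrm H^1_\m(K)$ is the injective hull of $R/\m$. Multiplication induces a symmetric bilinear map $K/R\times K/R\to\rmQ(R)/K$, which is non-degenerate because $K:K=R$. So $K/R$ is a symmetric module of length $g_1$ with annihilator $\fka_1$. The assertion follows from Theorem \ref{schur} and Lemma \ref{basic} (2), (3).
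\end{proof}

It remains to prove Condition (c). The idea is that the vanishing of $g_{2n-2}$ produces a submodule of $K/R$ which is orthogonal to itself and controls $G_n$.

\begin{prop}\label{condc}
Let $n\ge3$. If $g_{2n-2}=0$, then $g_n\le\binom{m+n-1}{n}$.
\end{prop}

\begin{proof}
Put $X=\fka_{n-2}K^{n-1}$, which is contained in $K$. Since $K^{2n-2}=K^{2n-3}$,
$$X^2=\fka_{n-2}^2K^{2n-3}=(\fka_{n-2}K^{n-2})^2K\subseteq K.$$
Hence $L=R+X$ satisfies $L^2\subseteq K$. Setting $L'=K:L$, we get $R\subseteq L\subseteq L'\subseteq K$. By duality $\ell_R(K/L')=\ell_R(L/R)$, so $\ell_R(K/L')\le m$.

On the other hand, $L'X\subseteq K$ gives $L'K^{n-1}\subseteq K:\fka_{n-2}=K^{n-1}$. Therefore the ideal of $G$ generated by $L'/R\subseteq G_1$ vanishes in degree $n$. The quotient of $G$ by this ideal has length at most $m$ in degree one and length $g_n$ in degree $n$. By Lemma \ref{art}, $g_n$ is at most the number of monomials of degree $n$ in $m$ variables.
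\end{proof}

By \eqref{Nn}, Condition (c) follows from (a) and (b) unless $g_1\ge3$ is odd and $g_2=\sigma(g_1)$. In that case it is a real restriction. We omit trailing zeros from sequences.

\begin{ex}\label{ex56}
The sequence $(3,3,2)$ satisfies (a) and (b) but not (c), so it does not occur. The sequence $(3,3,2,1)$ occurs for $R=k[[t^5,t^6,t^{19}]]$. Here $K=R+Rt$, and the modules $K^n/K^{n-1}$ for $n=1,2,3,4$ have monomial bases with exponents $\{1,7,13\}$, $\{2,8,14\}$, $\{3,9\}$, and $\{4\}$.
\end{ex}

\section{Numerical semigroup rings}\label{sec4}

Fix an admissible sequence $g$ and a field $k$, and let $\NN=\{0,1,2,\ldots\}$. We are going to construct a numerical semigroup $H$ with $g_n(k[[H]])=g_n$ for all $n$. Lexsegment ideals were used by S. Eliahou and E. Mazumdar \cite{EM} to realize Macaulay's bounds by iterated sumsets. Here the set whose multiples we count must in addition be the canonical ideal of a semigroup, with $g_1$ prescribed.

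We first build a finite set, which will index a monomial basis of $S/\fkc$.

\begin{prop}\label{gamma}
There are an integer $F>0$, a subset $\Gamma$ of $\{0,1,\ldots,F\}$, and a map $\delta:\Gamma\to\ZZ$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item $0\in\Gamma$ and $\delta(0)=0$. If $x\in\Gamma$, then $F-x\in\Gamma$ and $\delta(F-x)=2-\delta(x)$. If $F$ is even, then $F/2\in\Gamma$.
\item If $F=x_1+\cdots+x_l$ with all $x_i\in\Gamma$, then $\sum_i\delta(x_i)=2$ and every subsum belongs to $\Gamma$.
\item For each $n\ge1$ the set $\delta^{-1}(n)$ has $g_n$ elements, and each of them is a sum of $n$ elements of $\delta^{-1}(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $g_1=1$, then $g=(1,1)$, and we take $F=2$, $\Gamma=\{0,1,2\}$, and $\delta(x)=x$. So let $g_1=2m+\varepsilon$ with $m\ge1$ and $\varepsilon\in\{0,1\}$.

Put $N_n=\binom{m+n-1}{n}$, $h_2=g_2-1$, and $h_n=g_n$ for $n\ge3$. Conditions (a) and (b) say that $0\le h_2\le N_2+\varepsilon$ and $h_{n+1}\le h_n\mac n$ for $n\ge2$. By \eqref{Nn} there is an integer $p\ge0$, with $p=0$ if $\varepsilon=0$, such that
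$$h_n=N_n+1\ \ \text{for }2\le n\le p+1,\qquad h_n\le N_n\ \ \text{for }n\ge p+2.$$
Set $d_0=1$, $d_1=m$, and $d_n=\min\{h_n,N_n\}$ for $n\ge2$. Then $d_{n+1}\le d_n\mac n$ for all $n\ge1$. Moreover $d_{2p}>0$. This is clear for $p\le1$, and for $p\ge2$ it is Condition (c) with $n=p+1$.

Take the lexsegment ideal of Theorem \ref{macaulay} for $\{d_n\}$, with $X_1$ as the smallest variable. Let $\Delta\subseteq\NN^m$ be the set of exponents of the monomials outside this ideal. It is finite, it is closed under decreasing coordinates, and it has $d_n$ elements $\alpha$ with $|\alpha|=\sum_i\alpha_i=n$. It contains the unit vectors $\mathbf e_1,\ldots,\mathbf e_m$. It also contains $2p\,\mathbf e_1$, since $d_{2p}>0$.

Choose an integer $b$ such that $b>|\alpha|$ for all $\alpha\in\Delta$, and put
$$v_i=3(b^m+b^{i-1}),\qquad v(\alpha)=\sum_{i=1}^m\alpha_iv_i\ \ (\alpha\in\NN^m),\qquad B=3b^{m+1}.$$
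If $|\alpha|\ge b$, then $v(\alpha)\ge B$. If $|\alpha|<b$, then $v(\alpha)<B$, and the digits of $v(\alpha)/3$ in base $b$ are $|\alpha|,\alpha_m,\ldots,\alpha_1$. Hence
\begin{equation}\label{uniq}
\alpha\in\Delta,\ \ \alpha'\in\NN^m,\ \ v(\alpha)=v(\alpha')\quad\Longrightarrow\quad\alpha=\alpha'.
\end{equation}

Choose $F>6B$ with $F\equiv5\pmod 6$ if $\varepsilon=0$ and $F\equiv2\pmod 6$ if $\varepsilon=1$. Let $\Gamma=\Gamma_0\cup\Gamma_1\cup\Gamma_2$, where
$$\Gamma_0=v(\Delta),\qquad\Gamma_1=\begin{cases}\emptyset&\text{if }\varepsilon=0,\\ \{F/2+jv_1\mid -p\le j\le p\}&\text{if }\varepsilon=1,\end{cases}\qquad\Gamma_2=F-\Gamma_0.$$
The elements of $\Gamma_i$ are congruent to $i$ modulo $3$ and are at least $i(F/2-B)$. Define
$$\delta(v(\alpha))=|\alpha|,\qquad\delta(F/2+jv_1)=j+1,\qquad\delta(F-v(\alpha))=2-|\alpha|.$$
Property (i) is then clear.

We check (iii). On $\Gamma_0$ the value $n\ge1$ is taken $d_n$ times. On $\Gamma_1$ it is taken $\varepsilon$ times if $n\le p+1$, and is not taken otherwise. On $\Gamma_2$ the value $1$ is taken $m$ times, the value $2$ once, and no larger value is taken. These numbers add up to $g_n$. The required decompositions are $v(\alpha)=\sum_i\alpha_iv_i$, $F/2+jv_1$, and $F=v_1+(F-v_1)$.

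To prove (ii), let $q_i$ be the number of summands lying in $\Gamma_i$. Then $q_1+2q_2\equiv2\pmod3$, and $q_1+2q_2<3$ because $F/2-B>F/3$. So $(q_1,q_2)$ is $(0,1)$ or $(2,0)$. Let $\alpha'\in\NN^m$ be the sum of the vectors corresponding to the summands in $\Gamma_0$. By (i), a subsum lies in $\Gamma$ as soon as the complementary subsum does.

Suppose $q_2=1$, and let $F-v(\alpha)$ be the summand in $\Gamma_2$. Then $\alpha'=\alpha$ by \eqref{uniq}. Hence $\sum_i\delta(x_i)=2-|\alpha|+|\alpha'|=2$, and the subsums which omit $F-v(\alpha)$ lie in $\Gamma_0$.

Suppose $q_1=2$, and let $F/2+jv_1$ and $F/2+j'v_1$ be the summands in $\Gamma_1$. Then $v(\alpha')=qv_1$ with $q=-j-j'$, and $0\le q\le2p$. Since $q\mathbf e_1\in\Delta$, \eqref{uniq} gives $\alpha'=q\mathbf e_1$. Hence $\sum_i\delta(x_i)=(j+1)+(j'+1)+q=2$. A subsum which omits $F/2+j'v_1$ has the form $q'v_1$ or $F/2+(j+q')v_1$ with $0\le q'\le q$. The former lies in $\Gamma_0$. The latter lies in $\Gamma_1$, because $j\le j+q'\le-j'$.
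\end{proof}

Next we enlarge $\Gamma$ to a numerical semigroup, by a device familiar from the theory of irreducible numerical semigroups (see \cite{RG}). Let $P$ be the submonoid of $\NN$ generated by $\Gamma$, and set
$$\Sigma=P\cup\{x\in\ZZ\mid x>F/2,\ F-x\notin P\},\qquad C=\Sigma\setminus\Gamma.$$

\begin{lemma}\label{Sigma}
The sets $\Sigma$ and $C$ have the following properties.
\begin{enumerate}[{\rm (1)}]
\item $\Sigma$ is a numerical semigroup.
\item $C=\{x\in\ZZ\mid F-x\notin\Sigma\}$. In particular, $C+\Sigma\subseteq C$, and $C$ contains every integer $x>F$.
\item If $x$, $y$, and $x+y$ belong to $\Gamma$, then $\delta(x+y)=\delta(x)+\delta(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in\Sigma\setminus P$ and $y\in\Sigma$. If $y\in P$, then $F-x-y\notin P$ because $F-x\notin P$. If $y\notin P$, then $F-x-y<0$. In both cases $x+y\in\Sigma$. Clearly $\Sigma$ contains all integers larger than $F$.

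(2) For every $x\in\ZZ$, at least one of $x$ and $F-x$ lies in $\Sigma$. This follows from the definition if $x\ne F/2$, and from (i) if $x=F/2$. So it suffices to show that both lie in $\Sigma$ exactly when $x\in\Gamma$. One direction is (i). For the other, note that $y\in\Sigma\setminus P$ forces $F-y<F/2$ and $F-y\notin P$, hence $F-y\notin\Sigma$. Thus if $x$ and $F-x$ lie in $\Sigma$, they both lie in $P$, and (ii) gives $x\in\Gamma$.

(3) Apply (ii) and (i) to $F=x+y+(F-x-y)$.
\end{proof}

For $n\ge0$ we put $\Sigma_n=C\cup\{x\in\Gamma\mid\delta(x)\le n\}$. By Lemma \ref{Sigma} we have $\Sigma_i+\Sigma_j\subseteq\Sigma_{i+j}$. Together with (iii) and $0\in\Sigma_1$, this gives
\begin{equation}\label{sums}
\Sigma_n=\underbrace{\Sigma_1+\cdots+\Sigma_1}_{n}\qquad\text{and}\qquad\#(\Sigma_n\setminus\Sigma_{n-1})=g_n\qquad(n\ge1).
\end{equation}

\begin{thm}\label{semigroup}
The set $H=\Sigma_0$ is a numerical semigroup, and $g_n(k[[H]])=g_n$ for all $n\ge1$.
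\end{thm}

\begin{proof}
The set $H$ is closed under addition and contains $0$ and all $x>F$. It does not contain $F$, since $\delta(F)=2$. So $H$ is a numerical semigroup with Frobenius number $F$. Let $R=k[[H]]\subseteq k[[t]]$. By \cite[Example (2.1.9)]{GW}, the monomials $t^x$ with $F-x\notin H$ generate a canonical module $K$ with $R\subseteq K\subseteq k[[t]]$. Then $t^{F+1}K$ is a canonical ideal with reduction $(t^{F+1})$.

We determine these exponents $x$. If $x\in C$, then $F-x\notin\Sigma$. If $x\notin\Sigma$, then $F-x\in C\subseteq H$. If $x\in\Gamma$, then $F-x\notin H$ exactly when $2-\delta(x)\ge1$. So the set of exponents of $K$ is $\Sigma_1$. By \eqref{sums}, that of $K^n$ is $\Sigma_n$, and $\ell_R(K^n/K^{n-1})=g_n$.
\end{proof}

\section{The multiplicity $\rme_0(I)$ and Proof of Theorem \ref{main}}\label{sec5}

We keep the notation of Section \ref{sec4} and put $s=\sum_{n\ge2}g_n$. By (i) and (iii), the set $\Gamma$ has $g_1+2s$ elements. Let
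$$\Lambda=k[[\Sigma]]/(t^x\mid x\in C).$$
This is an Artinian local ring with $k$-basis $\{t^x\}_{x\in\Gamma}$. The element $u=t^F$ is killed by the maximal ideal of $\Lambda$. It lies in every non-zero ideal: if $x$ is the least exponent in $0\ne\xi\in\Lambda$, then $t^{F-x}\xi$ is a non-zero multiple of $u$. Let $\Lambda_n$ be the span of the $t^x$ with $\delta(x)\le n$. Then $\Lambda_0$ is a subalgebra, $\Lambda_1$ is a $\Lambda_0$-module, and $\Lambda_1^n=\Lambda_n$ for $n\ge1$ by \eqref{sums}.

\begin{prop}\label{mult}
For every integer $e\ge g_1+2s$ there is a one-dimensional Cohen-Macaulay local $k$-algebra $R$, with a canonical ideal $I$ having a principal reduction, such that $\rme_0(I)=e$ and $g_n(R)=g_n$ for all $n\ge1$.
\end{prop}

\begin{proof}
Put $j=e-\dim_k\Lambda\ge0$. We define a complete local $k$-algebra $S$, a surjective homomorphism $\pi:S\to\Lambda$, and a non-zerodivisor $a$ of $S$ lying in $\fkc=\Ker\pi$. If $j=0$, let $S=\Lambda[[Y]]$, $\pi(f)=f(0)$, and $a=Y$. If $j>0$, let
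$$S=\Lambda[[Y]]\times_kk[[Z]],\qquad\pi(f,h)=f(0)-h'(0)u,\qquad a=\begin{cases}(Y+u,Z)&\text{if }j=1,\\(Y,Z^j)&\text{if }j\ge2.\end{cases}$$
This $\pi$ is multiplicative because $u$ is a non-unit killed by the maximal ideal of $\Lambda$. As the fiber product has codimension one in the direct product, we have $\dim_kS/aS=\dim_k\Lambda+j=e$ in all cases.

\begin{claim}\label{c2}
$\fkc:\fkc=S$ in $\rmQ(S)$.
\end{claim}

\begin{proof}[Proof of Claim $\ref{c2}$]
This is clear for $j=0$. For $j>0$ we have
$$\fkc=\big(Y\Lambda[[Y]]\times Z^2k[[Z]]\big)+k\,(u,Z).$$
Let $(f,h)\in\Lambda((Y))\times k((Z))$ multiply $\fkc$ into itself. Applying it to $(Y,0)$ and $(0,Z^2)$, we get $f\in\Lambda[[Y]]$ and $h\in k[[Z]]$. Applying it to $(u,Z)$, we get $f(0)u=h(0)u$. Hence $(f,h)\in S$.
\end{proof}

Let $R=\pi^{-1}(\Lambda_0)$ and $K=\pi^{-1}(\Lambda_1)$. The ring $S$ is finite and free over $k[[a]]\subseteq R$, and $S/R$ has finite dimension. So $R$ is a one-dimensional Cohen-Macaulay local ring with residue field $k$, and $R\subseteq K\subseteq S\subseteq\overline R$. Let $\m$ be its maximal ideal.

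We show that $K$ is a canonical module. Let $\eta\in K:\m$. Then $\eta\fkc$ is an $S$-submodule of $K$. Its image in $\Lambda$ is an ideal contained in $\Lambda_1$, and this ideal is zero because $u\notin\Lambda_1$. So $\eta\in\fkc:\fkc=S$. Write $\pi(\eta)=\sum_{x\in\Gamma}c_xt^x$. If $\delta(x)\ge2$ and $x\ne F$, then $t^{F-x}\in\pi(\m)$, so $t^{F-x}\pi(\eta)\in\Lambda_1$. The coefficient of $u$ in this product is $c_x$, whence $c_x=0$. Thus $K:\m\subseteq\pi^{-1}(\Lambda_1+ku)$, and $\ell_R((K:\m)/K)\le1$. Therefore $K$ is a faithful maximal Cohen-Macaulay module of type one, and so $K\cong\rmK_R$ by \cite[Proposition 3.3.13]{BH}.

Now $I=aK\subseteq\fkc$ is a canonical ideal of $R$ with reduction $aR$, and $\rme_0(I)=\dim_kS/aS=e$. Finally $K^n=\pi^{-1}(\Lambda_n)$, so $g_n(R)=g_n$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
$(1)\Rightarrow(3)$ This is Corollary \ref{conda} together with Propositions \ref{condb} and \ref{condc}.

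$(3)\Rightarrow(2)$ This is Theorem \ref{semigroup}.

$(2)\Rightarrow(1)$ This is obvious.

The values $e\ge g_1+2s$ occur by Proposition \ref{mult}. Conversely, suppose that $g_3=0$ in Setting \ref{set}. Then $S=K^2$, so $a\in R:K=K:K^2=\fkc$. Since $\fkc$ is an ideal of $S$, we get
$$\rme_0(I)=\ell_R(S/aS)\ge\ell_R(S/\fkc)=\ell_R(S/K)+\ell_R(K/R)+\ell_R(R/\fkc)=g_1+2s.\qedhere$$
\end{proof}

\begin{remark}\label{open}
When $g_3>0$, smaller values of $\rme_0(I)$ can occur. In Example \ref{ex56} the ideal $I=t^5K$ has $\rme_0(I)=5$, while $g_1+2s=15$. This range is tied to a different problem. Let $(A,\n)$ be a one-dimensional non-regular Gorenstein local ring such that $R=\n:\n$ is local with the same residue field. Then $\n=A:R$ is a canonical ideal of $R$ of colength two. Its Hilbert function $\ell_R(\n^n/\n^{n+1})$ agrees with that of $A$ for $n\ge1$. So the Hilbert functions of such Gorenstein rings appear among those of canonical ideals with $\rme_0(I)=g_1+2$, and we know of no description of them.
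\end{remark}

\section{Sally modules and the canonical trace}\label{sec6}

We return to Setting \ref{set} and write $\calS=\calS_Q(I)$.

\begin{proof}[Proof of Corollary $\ref{sally}$]
We have $\calT=R[T]$ with $T=at$. Division by $a^{n+1}$ identifies $\calS_n$ with $K^{n+1}/K$, and $T$ acts through the inclusions. Let $\calS^{(j)}$ be the submodule generated by the elements of degree at most $j$. Then
$$\calS^{(j)}/\calS^{(j-1)}\cong(K^{j+1}/K^j)[T](-j)\qquad(j\ge1),$$
and this module has a filtration with $g_{j+1}$ factors $\calB(-j)$. The Hilbert series of $\calS$ is $\sum_{j\ge1}g_{j+1}z^j/(1-z)$, so any filtration by shifts of $\calB$ has the multiplicities $s_j=g_{j+1}$.

By Lemma \ref{basic} (3), the socle of $K^{n+1}/K$ is $(K:\m)/K$ for all $n\ge1$. Hence $(0):_\calS\m\cong\calB(-1)$. This module is indecomposable and meets every non-zero submodule of $\calS$, so $\calS$ is indecomposable.

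The inequalities on $\{s_n\}$ are necessary by Theorem \ref{main}. If they hold, then $(2s_1,s_1,s_2,\ldots)$ satisfies (a) and (b). It satisfies (c) as well, because its first term is even. So Theorem \ref{main} applies again.
\end{proof}

\begin{ex}
The possible sequences $(g_2,g_3,\ldots)$ in rank at most five are as follows.
$$\begin{array}{c|l}
\text{rank}&(g_2,g_3,\ldots)\\ \hline
1&(1)\\
2&(2)\\
3&(3),\ (2,1)\\
4&(4),\ (3,1),\ (2,1,1)\\
5&(5),\ (4,1),\ (3,2),\ (3,1,1),\ (2,1,1,1)
\end{array}$$
The second row is Theorem \ref{old}.
\end{ex}

The next corollary shows that two is the largest rank which forces $I^3=QI^2$. The reduction number of $I$ is the largest $r$ with $g_r>0$.

\begin{corollary}
Let $s\ge2$. The reduction numbers of canonical ideals whose Sally module has rank $s$ are exactly $2,3,\ldots,s$. The value $s$ occurs if and only if $(g_2,g_3,\ldots)=(2,1,\ldots,1)$.
\end{corollary}

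\begin{proof}
Condition (b) gives $g_2\ge2$. So $s=g_2+\cdots+g_r\ge r$, with equality only for $(2,1,\ldots,1)$. For $2\le r\le s$, the sequence $(s-r+2,1,\ldots,1)$ with $r-1$ terms satisfies the inequalities of Corollary \ref{sally}.
\end{proof}

We turn to the trace ideal $\tr(\rmK_R)=K(R:K)$. Herzog, Hibi, and Stamate \cite[Question 1.3]{HHS} asked whether $\ell_R(R/\tr(\rmK_R))\le\ell_R(K/R)$ for numerical semigroup rings. Herzog and Kumashiro \cite[Section 2]{HKu} proved this for Cohen-Macaulay type at most three, found a counterexample of type five, and asked about type four. The exact relation between the two lengths is as follows.

\begin{corollary}\label{trace}
Let $b$ and $c$ be positive integers. There is a ring $R$ as in Setting $\ref{set}$ with $\ell_R(K/R)=c$ and $\ell_R(R/\tr(\rmK_R))=b$ if and only if $b\le\sigma(c)$. In that case $R$ can be taken to be a numerical semigroup ring.
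\end{corollary}

\begin{proof}
Since $\tr(\rmK_R)=K\fka_1\supseteq\fka_1$, its colength is at most $g_2\le\sigma(g_1)$. If $g_3=0$, then $\fka_1=\fkc$ is an ideal of $S$, so $\tr(\rmK_R)=\fka_1$ has colength exactly $g_2$. The sequence $(c,b)$ is admissible whenever $b\le\sigma(c)$, and we apply Theorem \ref{main}.
\end{proof}

We have $\sigma(c)=c$ for $c\le5$ and $\sigma(c)>c$ for $c\ge6$. So the inequality of \cite{HHS} holds for all rings with $\ell_R(K/R)\le5$, and it fails for some ring at every larger value. It already fails in type four.

\begin{ex}
Let $H=\{0\}\cup\{x\in\ZZ\mid x\ge17\}\setminus\{25,26,28,33\}$ and $R=k[[H]]$. The set of exponents of $K$ is $H\cup\{5,7,8,25,26,28\}$, so $g_1=6$. The module $K$ is minimally generated by $1,t^5,t^7,t^8$, so $R$ has type four. We have $K^2=k[[t^5,t^7,t^8]]=S$, and the exponents of $K^2$ outside $K$ are $10,12,13,14,15,16,33$. Hence $\ell_R(R/\tr(\rmK_R))=g_2=7=\sigma(6)$.
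\end{ex}

\section{Extended canonical ideals in higher dimension}\label{sec7}

The setting of this last section is that of \cite[Section 2]{E}.

\begin{setting}
Let $(A,\n)$ be a Cohen-Macaulay local ring of dimension $d\ge1$ with a canonical ideal $I\ne A$. Let $Q=(a_1,\ldots,a_d)$ be a parameter ideal with $a_1\in I$, and assume that $Q$ is a reduction of $J=I+Q$. Put $\calT=A[Qt]$, $\fkp=\n\calT$, $\calB=\calT/\fkp$, and $\calS=\bigoplus_{n\ge1}J^{n+1}/Q^nJ$. The rank of $\calS$ is $\ell_{\calT_\fkp}(\calS_\fkp)$.
\end{setting}

By \cite[Proposition 2.2]{GNO} (see also \cite[Fact 2.3]{E}) we have $\rank\calS=\rme_1(J)-\rme_0(J)+\ell_A(A/J)$, and for $n\ge0$
\begin{equation}\label{HF}
\ell_A(A/J^{n+1})=\rme_0(J)\binom{n+d}{d}-\ell_A(J/Q)\binom{n+d-1}{d-1}-\ell_A(\calS_n).
\end{equation}
Endo \cite[Lemma 2.4]{E} showed that $J^3=QJ^2$ implies $\rank\calS=\ell_A(J^2/QJ)$, and he described $\calS$ and the Hilbert function of $J$ under that hypothesis. The new point below is the converse implication. The reduction to dimension one follows his Section 2.

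\begin{thm}\label{higher}
We have $\rank\calS\ge\ell_A(J^2/QJ)$, with equality if and only if $J^3=QJ^2$. Moreover, the three conditions below are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $\rank\calS=2$.
\item $J^3=QJ^2$ and $\ell_A(J^2/QJ)=2$.
\item There is an exact sequence $0\to\calB(-1)\to\calS\to\calB(-1)\to0$ of graded $\calT$-modules.
\end{enumerate}
If they hold, then $\n\calS\ne(0)$, so that the sequence does not split, and for all $n\ge1$
$$\ell_A(A/J^{n+1})=\rme_0(J)\binom{n+d}{d}-\ell_A(J/Q)\binom{n+d-1}{d-1}-2\binom{n+d-2}{d-1}.$$
\end{thm}

\begin{proof}
We begin with the first assertion, for which we may assume that $A/\n$ is infinite. Since $Q$ is a reduction of $J$, general elements of $Q$ form a superficial sequence for $J$ (see \cite[Chapter 8]{HS}). So we may also assume that $a_2,\ldots,a_d$ is such a sequence. Put $\fkq=(a_2,\ldots,a_d)$ and $R=A/\fkq$. Then $J=I+\fkq$, and $\rme_i(JR)=\rme_i(J)$ for $i=0,1$.

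The ring $A/I$ is Cohen-Macaulay of dimension $d-1$. So $a_2,\ldots,a_d$ is a regular sequence on both $A$ and $A/I$, and $I\cap\fkq^n=\fkq^nI$ for all $n$. In particular, $JR\cong I/\fkq I$ is a canonical ideal of $R$, with reduction $a_1R$. Also $J^2\cap\fkq=\fkq J+(I^2\cap\fkq)=\fkq J$. It follows that
\begin{equation}\label{red}
\ell_A(J^2/QJ)=g_2(R)\qquad\text{and}\qquad\rank\calS=\sum_{n\ge2}g_n(R).
\end{equation}
This proves the inequality. If $J^3=QJ^2$, then $g_3(R)=0$ and equality holds.

Conversely, suppose that equality holds. Then $K^2=K^3$ in $R$, so $R:K=R:K^2$ by Lemma \ref{basic} (2). Hence $a_1K^2\subseteq R$, that is, $J^2R\subseteq a_1R$. Thus $J^2\subseteq Q$.

For $n\ge1$ we have $J^{n+1}=IJ^n+\fkq^{n+1}$ and $Q^nJ=IQ^n+\fkq^{n+1}$. Since $I\cap\fkq^{n+1}\subseteq IQ^n$, we may identify $\calS$ with $\bigoplus_{n\ge1}IJ^n/IQ^n$. As $I$ is a maximal Cohen-Macaulay module,
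$$\calG=\bigoplus_{n\ge1}IQ^{n-1}/IQ^n\cong(I/IQ)[T_1,\ldots,T_d](-1).$$
Let $\calN_i$ be the submodule of $\calS$ generated by the elements of degree at most $i$. Because $J^2\subseteq Q$, both $\calN_1$ and $\calN_2$ are submodules of $\calG$, and
$$\calN_1\cong(IJ/IQ)[T_1,\ldots,T_d](-1),\qquad\calG/\calN_1\cong(I/IJ)[T_1,\ldots,T_d](-1).$$
The rank of $\calN_1$ is $\ell_A(IJ/IQ)=\ell_A(J^2/QJ)=\rank\calS$, so $(\calN_2/\calN_1)_\fkp=(0)$. But $\fkp$ is the only associated prime of $\calG/\calN_1$. Hence $\calN_2=\calN_1$, which in degree two says that $J^3=QJ^2$. This proves the first assertion.

$(1)\Rightarrow(2)$ By \eqref{red} and Proposition \ref{condb} we have $\ell_A(J^2/QJ)=2$. So the first assertion gives $J^3=QJ^2$.

$(2)\Rightarrow(3)$ The identification of $\calS$ above and the description of $\calN_1$ use neither superficiality nor the size of $A/\n$. Thus $\calS=\calN_1\cong W[T_1,\ldots,T_d](-1)$, where $W=IJ/IQ$ has length two. A composition series of $W$ yields the exact sequence.

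$(3)\Rightarrow(1)$ Localize at $\fkp$.

Finally, $W$ is a submodule of $I/QI\cong\rmK_{A/Q}$, whose socle is simple. So $\n W\ne(0)$, and hence $\n\calS\ne(0)$. The formula for the Hilbert function follows from \eqref{HF}.
\end{proof}

\begin{thebibliography}{CGKM}

\bibitem[BF]{BF} V. Barucci and R. Fr\"oberg, \emph{One-dimensional almost Gorenstein rings}, J. Algebra \textbf{188} (1997), 418--442.

\bibitem[BN]{BN} C. Blancafort and S. Nollet, \emph{Hilbert polynomials over Artinian rings}, Illinois J. Math. \textbf{43} (1999), 338--349.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CMPP]{CMPP} P. Cellini, P. M\"oseneder Frajria, P. Papi, and M. Pasquali, \emph{On the structure of Borel stable abelian subalgebras in infinitesimal symmetric spaces}, arXiv:1109.4501.

\bibitem[CGKM]{CGKM} T. D. M. Chau, S. Goto, S. Kumashiro, and N. Matsuoka, \emph{Sally modules of canonical ideals in dimension one and $2$-AGL rings}, J. Algebra \textbf{521} (2019), 299--330.

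\bibitem[EM]{EM} S. Eliahou and E. Mazumdar, \emph{Optimal bounds on the growth of iterated sumsets in abelian semigroups}, Ann. Inst. Fourier \textbf{75} (2025), 2321--2339.

\bibitem[E]{E} N. Endo, \emph{Goto rings}, arXiv:2312.14379.

\bibitem[FC]{FC} J. Fernandez and E. Cattani, \emph{Infinitesimal variations of Hodge structure at infinity}, arXiv:0810.0151.

\bibitem[GGHV]{GGHV} L. Ghezzi, S. Goto, J. Hong, and W. V. Vasconcelos, \emph{Invariants of Cohen-Macaulay rings associated to their canonical ideals}, arXiv:1701.05592.

\bibitem[GMP]{GMP} S. Goto, N. Matsuoka, and T. T. Phuong, \emph{Almost Gorenstein rings}, J. Algebra \textbf{379} (2013), 355--381.

\bibitem[GNO]{GNO} S. Goto, K. Nishida, and K. Ozeki, \emph{Sally modules of rank one}, Michigan Math. J. \textbf{57} (2008), 359--381.

\bibitem[GW]{GW} S. Goto and K.-i. Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978), 179--213.

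\bibitem[HHS]{HHS} J. Herzog, T. Hibi, and D. I. Stamate, \emph{Canonical trace ideal and residue for numerical semigroup rings}, Semigroup Forum \textbf{103} (2021), 550--566.

\bibitem[HKu]{HKu} J. Herzog and S. Kumashiro, \emph{Upper bound on the colength of the trace of the canonical module in dimension one}, arXiv:2201.12508.

\bibitem[HK]{HK} J. Herzog and E. Kunz (eds.), \emph{Der kanonische Modul eines Cohen-Macaulay-Rings}, Lecture Notes in Mathematics \textbf{238}, Springer, 1971.

\bibitem[HM]{HM} L. T. Hoang and N. Matsuoka, \emph{Traces of powers of canonical ideals}, arXiv:2610.05150.

\bibitem[HS]{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Series \textbf{336}, Cambridge University Press, 2006.

\bibitem[K]{K} S. Kumashiro, \emph{The reduction number of canonical ideals}, arXiv:2007.00377.

\bibitem[RG]{RG} J. C. Rosales and P. A. Garc\'ia-S\'anchez, \emph{Numerical semigroups}, Developments in Mathematics \textbf{20}, Springer, 2009.

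\bibitem[V]{V} W. V. Vasconcelos, \emph{Hilbert functions, analytic spread, and Koszul homology}, Contemp. Math. \textbf{159} (1994), 401--422.

\end{thebibliography}

\end{document}
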